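\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Ggr}{\mathbf{G}_{\mathrm{gr}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{A short proof of two singular cases of relative Langlands duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

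\begin{abstract}
Chen and Venkatesh showed that the Rankin--Selberg integrals of Ginzburg and Garrett come from two dual pairs of singular spaces: the automorphic period of each space is, up to normalization, the nonlinear $L$-function of its partner.

We give a short, self-contained proof of their theorem. Each of the four spaces has a finite map to the $3\times 3$ matrices or to the $(2,2,2)$-tensors, and its period can be read off from three or four coordinates of that map. The argument works in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Relative Langlands duality for singular spaces}
Let $G$ and $\check G$ be dual reductive groups. Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} predict that suitable smooth $G$-spaces $X$ are paired with $\check G$-spaces $\check X$ in such a way that
\begin{equation}\label{introeq}
P_X(f)\sim L_{\check X}(f)\quad\text{and}\quad P_{\check X}(f')\sim L_X(f')
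\end{equation}
for cusp forms $f$ on $G$ and $f'$ on $\check G$. Here $P_X$ is the pairing with the Poincar\'e series of $X$, and $L_{\check X}$ is an Euler product of traces on the coordinate ring of $\check X$. Chen and Venkatesh \cite[Theorem 7.1]{CV} proved \eqref{introeq}, over function fields of large characteristic, for two pairs of \emph{singular} spaces:
\begin{itemize}
\item the cone of nilpotent $3\times3$ matrices and a threefold cover of it, which underlie Ginzburg's integral for the adjoint $L$-function \cite{Ginzburg};
\item the cone of nilpotent $(2,2,2)$-tensors and the cone over the Lagrangian Grassmannian $\mathrm{LGr}(3,6)$, which underlie Garrett's triple product integral \cite{Garrett}.
\end{itemize}
Theorem \ref{mainthm} below is their theorem, with the same constants and with no condition on the characteristic. Our purpose is to give it a simpler proof.

\subsection{The argument}
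All four spaces are affine closures $X=\overline{T^0U^0\backslash G}$, where $U^0$ is the kernel of a generic character $\Psi:U\to\Ga$ and $T^0$ is a one-dimensional torus. The difficulty in computing $P_X$ is to determine the integral points and the boundary of an affine closure. In \cite{CV} the integral points are found from a closed embedding of $X$, and hence from its whole coordinate ring.

A \emph{finite} equivariant map $\pi:X\to V$ to a representation is enough. A point is integral exactly when its image is, and a smooth connected group fixes a point exactly when it fixes the image. We show that one may take for $V$ the $3\times3$ matrices, or the $(2,2,2)$-tensors, for \emph{both} members of a dual pair. On the Borel subgroup $UT$ the map is
\begin{equation}\label{introformula}
ut\longmapsto \Psi(u)\,t^{\nu}\,\ee_0+\sum_{\alpha\text{ simple}}t^{\nu+\alpha}\,\ee_\alpha
\end{equation}
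for a certain weight $\nu$ and basis vectors $\ee_0,\ee_\alpha$. Take $t=\varpi^\chi$. The coefficient of $\ee_\alpha$ is integral when $\langle\nu+\alpha,\chi\rangle\ge0$. The coefficient of $\ee_0$ confines $\Psi(u)$ to a fractional ideal, on which an unramified additive character has nonzero integral when $\langle\nu,\chi\rangle\le0$. So the period is a sum over
$$\langle\nu,\chi\rangle\le 0\le\langle\nu+\alpha,\chi\rangle .$$
These $\chi$ are also the highest weights of $\C[\check X]$, as one sees at once from the presentation of an irreducible representation by generators and relations.

Several steps of \cite{CV} thereby disappear: the Borel--Weil computation, the extremal rays of the weight cone, the construction of generators for the coordinate ring, and the integrality criteria built on these (\S\S5.2--5.4 there); the lists of smaller orbits (\S\S6.3, 6.6); and the convex hull property used to discard surplus inequalities (\S7.1). The reindexing of \S7.3.1 is avoided by translating by an element of $T^0$.

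\subsection{Connection to earlier work}
The plan of unfolding to the Whittaker model and matching two sets of weights is that of \cite{CV}, and the unfolding goes back to \cite{Garrett,Ginzburg}. For the two groups where $X$ is itself a nilpotent cone, formula \eqref{introformula} occurs in \cite[\S\S6.1, 6.4]{CV} as a check on the general integrality criterion, and the threefold cover is noted in \cite[\S6.2]{CV}. For the Lagrangian Grassmannian, $\pi$ amounts to taking the principal minors of a symmetric $3\times3$ matrix; see Holtz--Sturmfels \cite{HS}. What we add is a uniform proof of finiteness over $\Z$, and the observation that the automorphic side needs nothing more.

That proof combines the properness argument familiar from the Springer resolution and from Kempf \cite{Kempf} with the codimension two argument of Grosshans \cite[\S4]{Grosshans}. Similar bundles over flag varieties appear in Chen's classification of spherical nilcones \cite{Chen}. Discarding orbits by cuspidality is standard; compare Sakellaridis \cite[\S4.4]{Sakellaridis}. Proposition \ref{functions} is equivalent, for our groups, to \cite[Proposition 5.1]{CV}, and is close to Panyushev's description of $[U,U]$-invariants \cite[Theorem 1.6]{Panyushev}. Our proof of it uses a classical device, found for instance in \cite{PRV}. A further singular dual pair, which we do not treat, is constructed in \cite{CCGT}.

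\subsection{Notation}
Our normalizations agree with those of \cite{CV}; see also Appendix \ref{comparison}.

\subsubsection{Groups}
Reductive groups are split and pinned over $\Z$, with Borel subgroup $B=UT$. The letter $\alpha$ always denotes a simple root of $G$, and $u_\alpha$ is the corresponding coordinate of $u\in U$. Put $\Psi(u)=\sum_\alpha u_\alpha$ and $U^0=\ker\Psi$. Let $y\mapsto u(y)$ be one of the simple root subgroups, so that $\Psi(u(y))=y$. We write $\rho,\check\rho$ for the half sums of positive roots and coroots, and $w$ for the long Weyl element. Groups act on spaces on the right, and on functions by pullback. The grading group $\Ggr$ is a copy of $\Gm$.

\subsubsection{Curves and characters}
Let $F$ be the function field of a smooth projective curve of genus $\mathsf g$ over $\F=\F_q$, and put $\Delta=q^{2\mathsf g-2}$. Let $\A$ be its adele ring, $\OO=\prod_v\OO_v$ the integral adeles, and $\varpi_v,q_v$ a uniformizer and the residue cardinality at $v$. As in \cite{CV}, fix a character $\psi$ of $F\backslash\A$ and an idele $\partial^{1/2}$ such that $\partial^{-1}\OO$ is the largest $\OO$-submodule of $\ker\psi$. Then $|\partial|=\Delta^{-1}$.

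We identify $t\in T(\A)/T(\OO)$ with the family of cocharacters $(\chi_v)$ such that $t=(\varpi_v^{\chi_v})$. For a rational weight $\mu$ we put $|t|^\mu=\prod_vq_v^{-\langle\mu,\chi_v\rangle}$.

\subsubsection{Measures}
Write $[H]=H(F)\backslash H(\A)$. The Haar measures on $G(\A)$, $U(\A)$, $U^0(\A)$ and $\A$ give mass one to the $\OO$-points. In particular $F\backslash\A$ has volume $\Delta^{1/2}$. For unipotent $N$, the probability measure on $[N]$ is written $d^1n$.

\section{Periods and weak duality}

\subsection{The automorphic period}
An affine $G\times\Ggr$-variety $X$ is \emph{conical} if its coordinate ring is graded in nonnegative degrees, with only constants in degree zero. Its unique $\Ggr$-fixed point is written $0$. Suppose that the smooth locus carries a volume form on which $(g,\lambda)\in G\times\Ggr$ acts by $\eta(g)\lambda^\varepsilon$. The automorphic period is
\begin{equation}\label{PXdef}
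P_X(f)=\Delta^{\frac{\dim X-\dim G}{4}}|\partial^{1/2}|^{\frac{\varepsilon}{2}}\int_{[G]}\sum_{x\in X(F)-\{0\}}\mathbf 1_{X(\OO)}\big(x\cdot(g,\partial^{1/2})\big)\,|\eta(g)|^{\frac12}f(g)\,dg .
\end{equation}
Here and below, a \emph{cusp form} $f$ is a cuspidal Hecke eigenfunction on $[G]/G(\OO)$. By a theorem of Harder it has compact support modulo the center (\cite{Harder}, \cite[I.2.9]{MW}).

\subsection{Whittaker normalization}
Put $W_f(g)=\int_{[U]}f(ug)\psi(\Psi(u))\,d^1u$ and $a_0=(2\check\rho)(\partial^{-1/2})$. We call $f$ \emph{Whittaker normalized} if $W_f(a_0)=\Delta^{\langle\rho,\check\rho\rangle-\dim U/4}$. For such $f$ the Casselman--Shalika formula \cite{CS} reads
\begin{equation}\label{CSformula}
W_f(a_0t)=\Delta^{\langle\rho,\check\rho\rangle-\dim U/4}\,|t|^{\rho}\prod_vs_{\chi_v}(A_v).
\end{equation}
Here $A_v\in\check G(\C)$ is the Satake parameter. If $\chi$ is dominant, $s_\chi$ is the character of the irreducible representation $V_\chi$ of $\check G$ with highest weight $\chi$. Otherwise $s_\chi=0$.

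\subsection{The spectral period}
Let $\check X$ be a conical $\check G\times\Ggr$-variety whose volume form has eigencharacter $\check\eta(g)\lambda^{\check\varepsilon}$. View $\check\eta$ as a central cocharacter of $G$, and let $\mathfrak z$ be the eigenvalue of $\check\eta(\partial^{-1/2})$ on $f$. The spectral period is
\begin{equation}\label{LXdef}
L_{\check X}(f)=\mathfrak z\,\Delta^{\frac{\check\varepsilon-\dim\check X}{4}}\prod_v\operatorname{tr}\big((A_v,q_v^{-1/2})\,\big|\,\C[\check X]\big),
\end{equation}
the trace being summed degree by degree.

\subsection{Weak duality}\label{weak}
Our groups come with a distinguished character $\theta$. Replacing $f$ by $f|\theta|^s$ preserves Whittaker normalization, and in the traces of \eqref{LXdef} it changes $q_v^{-1/2}$ to $q_v^{-1/2-s}$. Outside their range of convergence, periods are defined by continuation in $s$, when this is possible. We therefore prove equalities of periods in the following form: \emph{for $\operatorname{Re}s$ large, both sides converge absolutely at $f|\theta|^s$ and are equal.} One side then continues to $s=0$ if and only if the other does, and the values agree.

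\begin{defn}\label{wdd}
Conical varieties $X,\check X$ over $\Q$ are \emph{numerically weakly dual with discrepancy $d$} if they have flat equivariant models over some $\Z[1/M]$ such that
$$P_X(f)=\Delta^{d/4}L_{\check X}(f),\qquad P_{\check X}(f')=\Delta^{d/4}L_X(f')$$
for every $F$ of characteristic prime to $M$ and all Whittaker normalized cusp forms $f$ on $G$ and $f'$ on $\check G$.
\end{defn}

The definition in \cite[Definition 4.1]{CV} asks for this only when the forms are tempered and their parameters have discrete fixed locus. We need neither restriction.

\section{Geometry of $T^0U^0\backslash G$}

\subsection{Setup}\label{setup}
From now on $G$ is one of four groups, each equipped with a character $\theta$ and a central cocharacter $\kappa$.
\begin{itemize}
\item[(a)] \emph{The Ginzburg case.} $G$ is $\SL_3\times\Gm$ or $\PGL_3\times\Gm$, and $\theta,\kappa$ are the projection to and the inclusion of $\Gm$.
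\item[(b)] \emph{The Garrett case.} $G$ is one of
\begin{align*}
G_1&=\{g\in\GL_2^3:\det g_1=\det g_2=\det g_3\},\\
G_2&=\GL_2^3/\{\text{scalars }(z_1,z_2,z_3):z_1z_2z_3=1\}.
\end{align*}
For $G_1$ take $\theta=\det g_1$ and $\kappa(z)=(z,z,z)$. For $G_2$ take $\theta=\det(g_1g_2g_3)$ and $\kappa(z)=(z,1,1)$.
\end{itemize}
Langlands duality exchanges the two groups in each case, and exchanges $\theta$ with $\kappa$. Put $\gamma=\langle\theta,\kappa\rangle$ and $a=\langle\rho,\check\rho\rangle$, and let $r$ be the number of simple roots. Then $(\gamma,a,r)$ is $(1,2,2)$ in case (a) and $(2,\frac32,3)$ in case (b). In both cases
$$a-1=1/\gamma,\qquad\dim U=3,\qquad\dim G=8+\gamma .$$
Define
$$\check\tau=\check\rho+\kappa/\gamma,\qquad\tau=\rho+\theta/\gamma,\qquad\nu=w\tau=(a-1)\theta-\rho .$$
The coweight $\check\tau$ is integral. This is clear in case (a), and in case (b) $\check\tau(z)$ is $(h,h,h)\in G_1$ or $(z^{-1}h,h,h)\in G_2$, with $h=\mathrm{diag}(z,1)$. Since $\tau$ is its counterpart for $\check G$, the weights $\tau$ and $\nu$ are integral too. We have
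\begin{equation}\label{pairings}
\langle\alpha,\check\tau\rangle=\langle\theta,\check\tau\rangle=1,\qquad\langle\rho,\check\tau\rangle=a,\qquad\langle\nu,\check\tau\rangle=-1 .
\end{equation}

Let $T^0$ be the image of $\check\tau$. Conjugation by $\check\tau(z)$ multiplies $\Psi$ by $z$, so $S=T^0U^0$ is a group, of dimension $3$. For $R$ equal to $\Z$ or a field, put
$$Y=S\backslash G,\qquad X_R=\spec R[G]^S,$$
with $\Ggr$ acting through $\kappa$. Thus $X_R$ is the affine closure of $Y_R$. The same construction for $\check G$ gives $\check S=\check T^0\check U^0$ and $\check X$, with $\Ggr$ acting through $\theta$.

By \eqref{pairings} we have $T=T^0\times T'$ with $T'=\ker\nu$. Hence $(s,y,t)\mapsto su(y)t$ is an isomorphism $S\times\Ga\times T'\to B$. As $G\to B\backslash G$ has Zariski local sections, $Y$ is a Zariski locally trivial bundle over $B\backslash G$ with fiber $\Ga\times T'$. In particular $Y$ is smooth of relative dimension $5+\gamma$, and $Y(k)=S(k)\backslash G(k)$ for every field $k$.

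\subsection{Regular functions on $\check X$}
Let
$$\Lambda=\{\chi\in X_*(T):\langle\nu,\chi\rangle\le0\le\langle\nu+\alpha,\chi\rangle\text{ for all }\alpha\}.$$
Subtracting the inequalities shows that every $\chi\in\Lambda$ is dominant.

\begin{prop}\label{functions}
As a representation of $\check G$, we have $\C[\check X]\simeq\bigoplus_{\chi\in\Lambda}V_\chi$, with $V_\chi$ in degree $\langle\theta,\chi\rangle$.
\end{prop}

\begin{proof}
By the Peter--Weyl theorem, the multiplicity of $V_\chi$ is the dimension of its space of $\check S$-coinvariants. Let $E_\alpha$ be the pinned generators of $\check{\mathfrak u}=\operatorname{Lie}\check U$. We use Harish-Chandra's presentation \cite[\S21.4]{Humphreys}: as a module over the enveloping algebra of $\check{\mathfrak u}$, the representation $V_\chi$ is generated by a vector $v$ of weight $w\chi$, with defining relations $E_\alpha^{1-\langle\alpha,w\chi\rangle}v=0$.

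Dividing by the ideal $\operatorname{Lie}\check U^0$ turns this enveloping algebra into a polynomial ring $\C[E]$, and sends every $E_\alpha$ to $E$. Since $-w$ permutes the simple roots, the $\check U^0$-coinvariants of $V_\chi$ are
$$\C[E]/(E^{m+1}),\qquad m=\min_\alpha\langle\alpha,\chi\rangle .$$
The torus $\check T^0$ acts on $E^jv$ with weight $\langle\tau,w\chi\rangle+j=\langle\nu,\chi\rangle+j$. So the weight zero occurs at most once, and it occurs exactly when $0\le-\langle\nu,\chi\rangle\le m$, that is, when $\chi\in\Lambda$. The degree is as stated because $\Ggr$ acts through $\theta$.
\end{proof}

\section{The finite map to matrices and to $(2,2,2)$-tensors}

\subsection{The two examples}

\begin{lem}\label{linear}
There are a representation $V$ of $G$ over $\Z$ on which $\kappa(z)$ acts as $z$, vectors $\ee_0,\ee_\alpha$ forming part of a basis of $V$, and a closed $G$-stable subset $D\subset V$, with the following properties. The vector $x_0=\sum_\alpha\ee_\alpha$ satisfies
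\begin{equation}\label{orbit}
x_0\,ut=\Psi(u)\,t^\nu\ee_0+\sum_\alpha t^{\nu+\alpha}\ee_\alpha\qquad(u\in U,\ t\in T),
\end{equation}
and over every field $k$:
\begin{itemize}
\item[(i)] $\dim D_k=3+\gamma$, and $c_0\ee_0+\sum c_\alpha\ee_\alpha$ lies in $D$ if and only if $\prod_\alpha c_\alpha=0$;
\item[(ii)] the stabilizer of $x_0$ in $G(k)$ lies in $B(k)$;
\item[(iii)] for each nonzero $x\in D(k)$ there is a proper parabolic $k$-subgroup $P$ whose unipotent radical fixes $x$, and such that the stabilizer of $x$ in $G(k)$ lies in $P(k)$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Ginzburg's example.} Let $V$ be the $3\times3$ matrices, with $x\cdot(g,z)=zg^{-1}xg$. In terms of matrix units, take
$$\ee_0=e_{13},\qquad\ee_{\alpha_1}=-e_{23},\qquad\ee_{\alpha_2}=e_{12}.$$
Let $D$ consist of the traceless matrices of rank at most one; it has dimension $4$. A strictly upper triangular matrix has rank two exactly when both superdiagonal entries are nonzero, which gives (i). The stabilizer of $x_0$ preserves the standard flag $\ker x_0\subset\ker x_0^2$, which gives (ii). For (iii), let $P$ be the stabilizer of the flag $\operatorname{im}x\subset\ker x$.

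\emph{Garrett's example.} Let $V$ be the triple tensor power of the space of row vectors $\langle e_1,e_2\rangle$. Let $G_1$ act by $(\det g_1)^{-1}g_1\otimes g_2\otimes g_3$, and $G_2$ by $g_1\otimes g_2\otimes g_3$. Writing $e_{ijk}=e_i\otimes e_j\otimes e_k$, take
$$\ee_0=e_{222},\qquad\ee_{\alpha_1}=e_{122},\qquad\ee_{\alpha_2}=e_{212},\qquad\ee_{\alpha_3}=e_{221}.$$
Let $D$ consist of the tensors that factor as a vector in one of the three slots times a tensor in the other two; it is closed of dimension $5$. Contracting the first slot of $c_0\ee_0+\sum c_i\ee_{\alpha_i}$ with a linear form $\ell$ gives the matrix
$$\ell(e_1)\begin{bmatrix}0&0\\0&c_1\end{bmatrix}+\ell(e_2)\begin{bmatrix}0&c_2\\c_3&c_0\end{bmatrix}.$$
The two matrices shown are linearly dependent if $c_1=0$, and independent if $c_1c_2c_3\ne0$. By symmetry among the slots, this gives (i). For $x_0$ the contraction has determinant $-\ell(e_2)^2$. So the stabilizer of $x_0$ preserves the line $ke_2$ in each slot, which gives (ii). For (iii), let $P$ be the stabilizer of the line spanned by a vector that factors out of $x$.

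In both examples $\ee_0$ and $\ee_\alpha$ have weights $\nu$ and $\nu+\alpha$, and we have $\ee_0u=\ee_0$ and $\ee_\alpha u=\ee_\alpha+u_\alpha\ee_0$. This is \eqref{orbit}.
\end{proof}

\subsection{Finiteness}
By \eqref{pairings} and \eqref{orbit}, the group $S$ fixes $x_0$. So $g\mapsto x_0g$ defines an equivariant map $\pi:X_R\to V_R$.

\begin{prop}\label{finite}
For $R$ equal to $\Z$ or a field, $\pi$ is finite, and the natural map $Y_R\to X_R$ is an isomorphism onto $\pi^{-1}(V-D)$.
\end{prop}

\begin{proof}
We work over $R$, and first show that $Y\to V-D$ is finite. On the fiber $S\backslash B=\Ga\times T'$ this map is
$$(y,t)\longmapsto y\,\ee_0+\sum_\alpha t^\alpha\ee_\alpha .$$
The simple roots define an isogeny $T'\to\Gm^r$, since together with $\nu$ they form a basis of $X^*(T)\otimes\Q$. So $S\backslash B$ is finite over $\{c_0\ee_0+\sum c_\alpha\ee_\alpha:\prod c_\alpha\ne0\}$, which is closed in $V-D$ by Lemma \ref{linear}(i). Translating by local sections of $G\to B\backslash G$, we see that $Y\to(V-D)\times(B\backslash G)$ is finite. As $B\backslash G$ is projective, $Y\to V-D$ is proper. Its nonempty geometric fibers are translates of the fiber over $x_0$, which lies in $S\backslash B$ by Lemma \ref{linear}(ii) and is therefore finite. Hence $Y\to V-D$ is finite.

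Let $X'$ be the spectrum of the integral closure of the image of $R[V]$ in the function field of $Y$. It is normal. It is finite over $V$, because a finitely generated domain over $\Z$ or a field has finite integral closure in any finite extension of its fraction field \cite[Tag 0335]{Stacks}. Since $Y$ is normal and finite over $V-D$, the part of $X'$ above $V-D$ is $Y$. The complement is finite over $D$, so it has codimension at least $(5+\gamma)-(3+\gamma)=2$. By normality $X'$ and $Y$ have the same regular functions, which says that $X'=X_R$.
\end{proof}

\subsection{Integral points and smaller orbits}\label{model}
We take $X_\Z$ as our integral model. It is flat and of finite type over $\Z$, with generic fiber $X_\Q$. In automorphic computations $X$ will mean $X_\Z\otimes\F$. Everything below holds equally for the affine closure $X_\F$, so we need not compare the two.

By Proposition \ref{finite} and base change, $\pi:X\to V_\F$ is finite and $\pi^{-1}(V-D)=Y_\F$. Since $\Z[G]^S$ is saturated in $\Z[G]$, the ring $\F[X]$ is a subring of $\F[G]$. Being finite over $\F[V]$, it has no elements of negative degree and only constants in degree zero. So $X$ is conical, and the finite $\Ggr$-stable set $\pi^{-1}(0)$ is $\{0\}$.

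\begin{lem}\label{transfer}
\begin{itemize}
\item[(i)] A point $x\in X(\A)$ lies in $X(\OO)$ if and only if $\pi(x)\in V(\OO)$.
\item[(ii)] Let $x\in X(F)-Y(F)$ be nonzero, with stabilizer $\Gamma$ in $G(F)$. There is a proper parabolic $F$-subgroup $P$ whose unipotent radical $N$ fixes $x$, and such that $\Gamma\subset P(F)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because $\F[X]$ is integral over $\F[V]$ and each $\OO_v$ is integrally closed. For (ii), apply Lemma \ref{linear}(iii) to $\pi(x)$. Then $\Gamma\subset P(F)$. The orbit map $n\mapsto xn$ sends the smooth connected group $N$ to the finite fiber over $\pi(x)$, so it is constant.
\end{proof}

\section{Unfolding to the Whittaker model}

\begin{thm}\label{mainthm}
Let $(G,\check G)$ be a dual pair of groups from \S\ref{setup}, in either the Ginzburg or the Garrett case, and let
$$X=\overline{T^0U^0\backslash G},\qquad\check X=\overline{\check T^0\check U^0\backslash\check G},$$
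graded as in \S\ref{setup}. Then $X$ and $\check X$ are numerically weakly dual with discrepancy $3$:
$$P_X(f)=\Delta^{3/4}L_{\check X}(f),\qquad P_{\check X}(f')=\Delta^{3/4}L_X(f').$$
One may take $M=1$ in Definition \ref{wdd}.
\end{thm}

Our list of groups is closed under duality, so it is enough to prove the first equality. Let $c$ be the eigenvalue of $\kappa(\partial^{-1/2})$ on $f$. Let $\sigma$ be the real number such that $|f|\,|\theta|^{-\sigma}$ is invariant under $\kappa(\A^\times)$. By Harder's theorem $f$, and hence $W_f$, is bounded by a multiple of $|\theta|^\sigma$. In accordance with \S\ref{weak}, we assume that $\sigma$ is large.

\subsection{Eigencharacters and the spectral period}
The element $\check\tau(z)$ acts on the tangent space $\mathfrak g/\mathfrak s$ of $Y$ by $\mathrm{Ad}(\check\tau(z))^{-1}$, with determinant $z^{2a-1}$. The only character of $G$ extending this character of $S$ is $\theta^{2a-1}$. So $Y$ carries a volume form with
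$$\eta=\theta^{2a-1},\qquad\varepsilon=(2a-1)\gamma=2+\gamma=\dim X-3 .$$
It extends to the smooth locus of $X$, as the boundary has codimension at least two. The same holds for $\check X$, so that $\check\eta=\kappa^{2a-1}$ and $\mathfrak z=c^{2a-1}$. By Proposition \ref{functions},
\begin{equation}\label{spectral}
L_{\check X}(f)=\Delta^{-3/4}\,c^{2a-1}\prod_v\sum_{\chi\in\Lambda}q_v^{-\langle\theta,\chi\rangle/2}s_\chi(A_v).
\end{equation}

\subsection{The automorphic period}
Put $\phi(g)=\mathbf 1_{V(\OO)}(x_0g)\,|\eta(g)|^{1/2}$. We shall use the element
$$t_0=\check\tau(\partial^{-1})=a_0\,\kappa(\partial^{-1/2})^{2a-2}\in T^0(\A).$$
By \eqref{pairings} and \eqref{orbit}, for $y\in\A$ and $t\in T(\A)$,
\begin{equation}\label{integral}
x_0\,u(y)\,t_0t\in V(\OO)\iff y\in\partial^{-1}t^{-\nu}\OO\ \text{ and }\ t^{\nu+\alpha}\in\OO\text{ for all }\alpha .
\end{equation}

\begin{lem}\label{unfold}
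For large $\sigma$ we have, with absolute convergence on both sides,
\begin{equation}\label{unfolded}
P_X(f)=\Delta^{1/4}c\sum_{t\in T(\A)/T(\OO)}|t_0t|^{-2\rho}\,W_f(t_0t)\int_\A\phi(u(y)t_0t)\,\psi(-y)\,dy .
\end{equation}
\end{lem}

\begin{proof}
We check convergence at the end. Translating $g$ by $\kappa(\partial^{-1/2})$ in \eqref{PXdef} and using Lemma \ref{transfer}(i), we get
\begin{equation}\label{start}
P_X(f)=\Delta^{-3/4}c\int_{[G]}\sum_{x\in X(F)-\{0\}}\mathbf 1_{V(\OO)}(\pi(x)g)\,|\eta(g)|^{1/2}f(g)\,dg .
\end{equation}
The $G(F)$-orbit of a point $x$ with stabilizer $\Gamma$ contributes the integral of its summand over $\Gamma\backslash G(\A)$. Suppose that a unipotent subgroup $N$ fixes $x$ and is normalized by $\Gamma$. Integrating first over $\Gamma\backslash\Gamma N(\A)=[N]$, we may then replace $f$ by
$$f_N(g)=\int_{[N]}f(ng)\,d^1n .$$
For $x\notin Y(F)$, take $N$ as in Lemma \ref{transfer}(ii). Then $f_N=0$ by cuspidality. This leaves the single orbit $Y(F)$, for which $\Gamma=S(F)$ and we take $N=U^0$.

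Expand $y\mapsto f_{U^0}(u(y)g)$ in a Fourier series on $F\backslash\A$. The constant term vanishes by cuspidality, and $T^0(F)$ permutes the nontrivial characters simply transitively. So $f_{U^0}(g)=\sum_{\xi\in T^0(F)}W_f(\xi g)$, and
$$P_X(f)=\Delta^{-3/4}c\int_{S(F)\backslash G(\A)}\phi\,f_{U^0}=\Delta^{-3/4}c\int_{U^0(F)\backslash G(\A)}\phi\,W_f .$$
Now apply the Iwasawa decomposition, with torus variable $t_0t$. Since $[U^0]$ has volume $\Delta$ and $W_f(u(y)g)=\psi(-y)W_f(g)$, this gives \eqref{unfolded}.

These steps are justified once \eqref{start} and \eqref{unfolded} converge absolutely. For \eqref{start}, fix an idele $\lambda$ with $|\lambda|<1$. By Harder's theorem $f$ is supported on finitely many sets $G(F)g\kappa(\lambda)^\Z G(\OO)$. The fibers of $\pi$ have bounded size. So the number of $x$ contributing at $g\kappa(\lambda)^n$ is at most a constant times the number of nonzero sections of $\mathcal V\otimes\mathcal L^n$, for a fixed vector bundle $\mathcal V$ and a line bundle $\mathcal L$ of positive degree. This number is zero for $n\ll0$, and grows at most exponentially in $n$ by Riemann--Roch. For large $\sigma$ the factor $|\lambda|^{n\gamma\sigma}$ from $f$ gives convergence.

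For \eqref{unfolded}, formulas \eqref{CSformula} and \eqref{integral} show that the integrand vanishes unless each $\chi_v$ lies in the real cone
$$C=\{\chi\text{ dominant}:\langle\nu+\alpha,\chi\rangle\ge0\text{ for all }\alpha\}.$$
In our groups $\sum_\alpha\alpha=(r-1)\rho$, so $r\theta/\gamma=\rho+\sum_\alpha(\nu+\alpha)$. Thus $\theta\ge0$ on $C$, and equality forces $\chi$ to be central, hence zero. It follows that $\|\chi\|$ is bounded on $C$ by a multiple of $\langle\theta,\chi\rangle$. The range of $y$ has volume $\Delta|t|^{-\nu}$, and $W_f=O(|\theta|^\sigma)$. So \eqref{unfolded} is dominated by a multiple of
$$\prod_v\sum_{\chi\in C\cap X_*(T)}q_v^{(b-\sigma)\langle\theta,\chi\rangle}$$
for some constant $b$, and this converges for large $\sigma$.
\end{proof}

\subsection{Comparison of the two periods}
The character $\psi$ is trivial on $\partial^{-1}t^{-\nu}\OO$ exactly when $t^{-\nu}\in\OO$. By \eqref{integral}, the integral over $y$ in \eqref{unfolded} therefore vanishes unless $t^{-\nu}$ and all the $t^{\nu+\alpha}$ are integral, that is, unless \emph{every $\chi_v$ lies in $\Lambda$}. For such $t$, formulas \eqref{pairings} and \eqref{CSformula} give
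\begin{align*}
\int_\A\phi(u(y)t_0t)\,\psi(-y)\,dy&=\Delta|t|^{-\nu}\,|\eta(t_0t)|^{1/2}=\Delta^{a+\frac12}\,|t|^{\rho+\theta/2},\\
|t_0t|^{-2\rho}&=\Delta^{-2a}\,|t|^{-2\rho},\\
W_f(t_0t)&=c^{2a-2}\,\Delta^{a-\frac34}\,|t|^{\rho}\prod_vs_{\chi_v}(A_v).
\end{align*}
Multiply these together with the prefactor $\Delta^{1/4}c$. The powers of $\Delta$ and of $|t|^\rho$ cancel, leaving
$$P_X(f)=c^{2a-1}\sum_{t:\ \text{all }\chi_v\in\Lambda}|t|^{\theta/2}\prod_vs_{\chi_v}(A_v)=c^{2a-1}\prod_v\sum_{\chi\in\Lambda}q_v^{-\langle\theta,\chi\rangle/2}s_\chi(A_v).$$
The product converges absolutely by Lemma \ref{unfold}, and by \eqref{spectral} the right side is $\Delta^{3/4}L_{\check X}(f)$. This proves Theorem \ref{mainthm}. \qed

\appendix

\section{Comparison with the notation of \cite{CV}}\label{comparison}

Our $\kappa$ and $\check\tau$ are $\gamma\check\theta$ and $\check\rho'$ in \cite{CV}. Our $L_{\check X}(f)$ is written there as $L_{\check X}(\varphi_f)$, with $\varphi_f$ the Langlands parameter of $f$; for conical $\check X$ it depends only on the $A_v$.

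The two groups of the Garrett case are presented in \cite[\S\S6.4, 6.5]{CV} as
$$\frac{\{(g_1,g_2,g_3,z)\in\GL_2^3\times\Gm:z^3=\det(g_1g_2g_3)\}}{\{(z_1,z_2,z_3,1):z_1z_2z_3=1\}}\qquad\text{and}\qquad G_1/\kappa(\mu_3),$$
with $\theta=z$ and $\theta=(\det g_1)^3$ respectively. The first is identified with $G_2$ by $(g_1,g_2,g_3,z)\mapsto(z^{-1}g_1,g_2,g_3)$, and the second with $G_1$ by $g\mapsto\kappa(\det g_1)\,g$. Both isomorphisms respect $\theta$ and the pinnings, and hence also $S$, $X$ and the grading.

\begin{thebibliography}{99}

\bibitem{BZSV} D.~Ben-Zvi, Y.~Sakellaridis and A.~Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem{CS} W.~Casselman and J.~Shalika, \emph{The unramified principal series of $p$-adic groups. II. The Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.

\bibitem{CCGT} A.~Cauchi, E.~Y.~Chen and A.~Gutierrez Terradillos, \emph{Relative Langlands duality of the Bump--Friedberg--Ginzburg $\mathrm{GSO}_6$-integral}, arXiv:2608.30576.

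\bibitem{Chen} E.~Y.~Chen, \emph{Classification of spherical nilcones}, arXiv:2612.01908.

\bibitem{CV} E.~Y.~Chen and A.~Venkatesh, \emph{Some singular examples of relative Langlands duality}, arXiv:2405.18212.

\bibitem{Garrett} P.~Garrett, \emph{Decomposition of Eisenstein series: Rankin triple products}, Ann. of Math. \textbf{125} (1987), 209--235.

\bibitem{Ginzburg} D.~Ginzburg, \emph{A Rankin--Selberg integral for the adjoint representation of $\GL_3$}, Invent. Math. \textbf{105} (1991), 571--588.

\bibitem{Grosshans} F.~Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem{Harder} G.~Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. \textbf{100} (1974), 249--306.

\bibitem{HS} O.~Holtz and B.~Sturmfels, \emph{Hyperdeterminantal relations among symmetric principal minors}, J. Algebra \textbf{316} (2007), 634--648.

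\bibitem{Humphreys} J.~Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Math. 9, Springer, 1972.

\bibitem{Kempf} G.~Kempf, \emph{On the collapsing of homogeneous bundles}, Invent. Math. \textbf{37} (1976), 229--239.

\bibitem{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, Cambridge University Press, 1995.

\bibitem{Panyushev} D.~Panyushev, \emph{Actions of the derived group of a maximal unipotent subgroup on $G$-varieties}, arXiv:0812.1343.

\bibitem{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

\bibitem{Sakellaridis} Y.~Sakellaridis, \emph{Spherical varieties and integral representations of $L$-functions}, Algebra Number Theory \textbf{6} (2012), 611--667.

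\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
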